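\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ad}{{\rm ad}}

\title{Tachyon condensation in the D0/D4 system to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the energy of the tachyon condensate of the D0/D4 system with a B-field in Berkovits' open superstring field theory. All levels are kept, and we work to all orders in the mass squared of the tachyon. The energy equals the BPS mass defect at every order. Its series converges for every value of the B-field, so the full mass defect is obtained in the three limits where level zero gives 70\%, 62\% and 25\%. The exact agreement was previously known at second order in a small B-field. A count of Ramond ground states shows that the condensate restores eight supersymmetries, and their Ward identities fix its coupling to the graviton. We show that this coupling equals the energy. The argument also applies to the D0/D6 and D0/D8 systems. The string field itself is constructed as a formal power series.
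\end{abstract}

\section{Introduction}

The decay of an unstable brane to the vacuum is described exactly by string field theory, both for the bosonic string \cite{schnabl} and for the superstring \cite{erler}. In the bosonic theory there is also a solution for any endpoint whose boundary conformal field theory is given \cite{em}. The formation of a bound state is harder to treat, because the conformal field theory of the endpoint is usually unknown. If the bound state is BPS, however, its mass is known. This gives a test of superstring field theory involving an entire function of the moduli.

David proposed such a test for the D0/D4 system with a B-field \cite{david}. He computed the tachyon potential of Berkovits' theory \cite{berk} at level zero, and found 70\%, 62\% and 25\% of the mass defect in three limits. For the related D0/D2 system, the leading term near the massless point was obtained from world sheet amplitudes \cite{gns} and from the disc partition function \cite{david2}.

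Later work removed the level truncation at low orders in the fields. Maccaferri and Merlano \cite{mm}, following \cite{bs}, found the exact quartic potential of the massless fields. The corresponding marginal deformations were studied in \cite{ms,vos}. Maccaferri and Vo\v{s}mera \cite{mv} added a small B-field to the D$(-1)$/D3 system and reproduced the binding energy at second order in $B$. To our knowledge this is the best previous result. For nearly marginal flows of the bosonic string the next order is also known \cite{ss}, but it requires a new Feynman diagram, and so does each further order.

In this paper we obtain all orders at once. Let $-\eps/2$ be the mass squared of the tachyon, and let $M_0$ and $M_4$ be the masses of the two branes. We construct the condensate $\Phi_*$ as a power series in $\eps^{1/2}$, around any B-field for which the tachyon is massless. We show that its energy is
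\be
\label{main}
V(\Phi_*)=\sqrt{M_0^2+M_4^2+2M_0M_4\cos\pi\eps}\;-M_0-M_4
\ee
to all orders in $\eps$. The right hand side is the BPS mass defect. Its Taylor series converges for $|\eps|<1$, which covers every B-field. We assume neither that the condensate is supersymmetric nor that it corresponds to a boundary state.

The derivation uses three earlier ideas. The first is Yoneya's realization of broken supersymmetry in open string field theory \cite{yoneya}. Erler observed that such symmetries must be restored at the tachyon vacuum, since it has no cohomology \cite{erlerR}. Our condensate does have cohomology, but we show that it has too few states to break all the supersymmetries. The second idea is that a supersymmetric boundary state has equal NS-NS and R-R couplings \cite{ooy}. We derive a version of this for the gauge invariant observables of \cite{hi,grsz,ellwood}. The third is the relation between the energy and the graviton observable, proved for the bosonic string by Baba and Ishibashi \cite{bi}. Its extension to the superstring was posed as a problem in \cite{erler}, and we carry it out for the solutions considered here. A different use of broken symmetries to compute a bosonic D-brane tension has recently appeared in \cite{bef}.

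Our results are classical, and they rest on the standard algebraic rules for tree diagrams recalled in Section 3.1. We prove the convergence of the series for the energy. We do not prove it for the string field.

Section 2 describes the branes and their masses. In Section 3 we solve the field equations. In Section 4 we show that the solution is supersymmetric, derive \eqref{main} and compare it with level truncation. Section 5 determines the fermionic zero modes of the condensate, and Section 6 concludes. Appendix A contains two facts about Ramond operators. Appendix B relates the energy to the graviton coupling.

\section{The D0/D4 system}

We set $\alpha'=1$. The D4-brane wraps a product of two flat two-tori in the planes $(x^6,x^7)$ and $(x^8,x^9)$, with total volume $(2\pi)^4v$. It has no Wilson lines, and the D0-brane sits at the origin. In an orthonormal frame the B-field is $2\pi B_{67}=b$, $2\pi B_{89}=b'$. The modes of the $(0,4)$ strings in the two planes are shifted by \cite{sw,david}
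\be
\nu=\frac12+\frac{\arctan b}{\pi},\qquad \nu'=\frac12+\frac{\arctan b'}{\pi}.
\ee
Define
\be
\eps=1-\nu-\nu',\qquad \Delta=\nu-\nu'.
\ee
Every B-field has $|\eps|+|\Delta|<1$. The two lowest Neveu-Schwarz states of the $(0,4)$ string which survive the GSO projection have $L_0=\mp\eps/2$. Reversing $x^7$ and $x^9$ changes the sign of $\eps$, so we may take $\eps\geq0$.

We label the branes by $p=0,4$ and write $\Pi_p$ for their Chan-Paton projectors. Their disc partition functions and masses are \cite{sen,david}
\be
Z_0=1,\qquad Z_4=v\sqrt{(1+b^2)(1+b'^2)},\qquad M_p=\frac{Z_p}{2\pi^2g^2}.
\ee
The BPS mass of the bound state is given by
\be
\label{bps}
M^2=M_0^2\left[\big(1+v(1-bb')\big)^2+v^2(b+b')^2\right]=M_0^2+M_4^2+2M_0M_4\cos\pi\eps .
\ee
The mass formula of \cite{david} is the case $v=1$. We use \eqref{bps} only for comparison.

When we expand in $\eps$ we hold fixed $\Delta$, the shape of the four-torus and $Z_4$, adjusting $v$ as needed. Every background lies on such a family, and each family passes through $\eps=0$.

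Two symmetries will be useful. We consider only static fields. With the doubling trick, the oscillators of $X^m$ and $\psi^m$, $m=0,\dots,5$, then carry an action of $SO(1,5)$ which preserves all correlators. There are also the rotations $\rho$ and $\rho'$ by $\pi$ in the two internal planes.

\section{String field theory of the $(0,4)$ strings}

\subsection{Open superstring field theory}

The string field $\Phi$ has ghost number and picture number zero in the large Hilbert space. Its potential energy is \cite{berk}
\be
\label{action}
V(\Phi)=\frac1{g^2}\int_0^1ds\,\langle\eta\Phi,\,e^{-s\Phi}Qe^{s\Phi}\rangle ,
\ee
where $\eta$ denotes the zero mode $\eta_0$ and the volume of time has been divided out. Define
\be
A=e^{-\Phi}Qe^{\Phi},\qquad Q_A=Q+\ad_A .
\ee
Then $QA+A^2=0$ identically, so $Q_A^2=0$. The variation of $V$ is proportional to $\langle e^{-\Phi}\delta e^\Phi,\eta A\rangle$, and the field equation is $\eta A=0$.

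We will meet only finitely many ghost and picture numbers. For each of them the spectrum of $L_0$ is discrete and bounded below. Choose a positive threshold smaller than all the positive eigenvalues at $\eps=0$. We call the states below this threshold light and denote the projector onto them by $P$. For small $\eps$ the propagator
\be
h=\frac{b_0}{L_0}(1-P)
\ee
is well defined. It satisfies
\be
\{Q,h\}=1-P,\qquad h^2=0,\qquad hQh=h,\qquad \{\eta,h\}=0 .
\ee
If a string field $X$ obeys $Q_AX=0$ and $hX=0$, then $X=PX+hQX=PX-h[A,X]$. In perturbation theory it is therefore determined by its light part:
\be
\label{light}
Q_AX=0,\quad hX=0\qquad\Longrightarrow\qquad X=(1+h\,\ad_A)^{-1}PX .
\ee

At each order, our solution will be built from Fock states by finitely many star products and applications of $h$. Its correlators are tree diagrams of the same kind as in the bosonic cubic theory, with no $\xi$ or picture changing operator on internal lines. The Schwinger integrals converge exponentially and depend smoothly on $\eps$.

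We use the standard rules for these diagrams. The product is associative, the trace is cyclic, and $Q$ and $\eta$ are derivations. Let $W$ be a closed string operator annihilated by $L_n,b_n,\tilde L_n,\tilde b_n$ for all $n\geq0$, and let $\Tr_W$ be the trace with $W$ at the midpoint. Then $\Tr_W$ is cyclic, and $Q$ and $\eta$ may be integrated by parts onto $W$. Every midpoint insertion below is of this type.

\subsection{The light vertex operators}

Bosonize the internal fermions by $H$ and $H'$, and let $\sigma_\nu,\sigma_{\nu'}$ be the bosonic twist fields. The tachyon of the $(0,4)$ strings is
\be
T_+=\xi ce^{-\phi}\,\Sigma_+,\qquad \Sigma_+=\sigma_\nu\sigma_{\nu'}e^{i\nu H+i\nu'H'} .
\ee
Its conjugate in the $(4,0)$ sector is $T_-=\xi ce^{-\phi}\Sigma_-$. We take $\Sigma_\pm$ to be Grassmann odd, with a unit two point function on the disc. With $T=T_++T_-$, the quadratic term of the potential is $g^2V(tT)=-\eps t^2/2+\cdots$, as in \cite{david}.

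The action of $\rho$ and $\rho'$ on the twisted sectors is defined up to a Chan-Paton phase. We fix this phase so that $T_\pm$ are invariant, and look for a solution invariant under $\rho$, $\rho'$ and $SO(1,5)$.

Let us list the invariant light states in the small Hilbert space at picture $-1$. The massless vectors and scalars of each brane are not invariant. Neither is the $(0,4)$ state with $L_0=\eps/2$, which is obtained from the tachyon by acting with one fermion from each plane. With $|\Omega\rangle=ce^{-\phi}|0\rangle$, what remains is
\be
\label{list}
\begin{aligned}
&\text{ghost number 1:}&&\eta T_\pm, &&c_0\beta_{-1/2}|\Omega\rangle\,\Pi_p ,\\
&\text{ghost number 2:}&&c_0\eta T_\pm, &&\gamma_{-1/2}|\Omega\rangle\,\Pi_p .
\end{aligned}
\ee
The states $N_p=\xi_0c_0\beta_{-1/2}|\Omega\rangle\Pi_p$ are the Nakanishi-Lautrup fields, and $\eta QN_p$ is a nonzero multiple of $\gamma_{-1/2}|\Omega\rangle\Pi_p$.

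\subsection{The tachyon condensate}

Write $A=Q\Phi+Y(\Phi)$, where $Y$ is at least quadratic. The equation
\be
\label{ansatz}
\Phi=tT+n_0N_0+n_4N_4-hY(\Phi)
\ee
defines $\Phi$ by iteration as a power series in $t$ and $n_p$. It implies $hA=0$, and hence $h\,\eta A=0$. Acting with $\eta$ on $QA+A^2=0$ gives $Q_A\eta A=0$. By \eqref{light}, the full field equation therefore holds as soon as $P\eta A=0$.

By \eqref{list} this is a set of four equations:
\be
P\eta A=\sum_pf_p\,\eta QN_p+\sum_\pm t f_\pm\,c_0\eta T_\pm=0 .
\ee
The factor of $t$ appears because conjugation by $\Pi_0-\Pi_4$ reverses both $t$ and the twisted sectors. The linearized equations give $f_p=n_p+\cdots$ and $f_\pm=\eps/2+O(n_p,t^2)$. We can thus solve $f_p=0$ uniquely for $n_p=O(t^2)$. We then solve $f_+=0$ uniquely for $\eps$ as a power series in $t^2$, expanding all coefficients in Taylor series about $\eps=0$.

The last equation follows from the others. The potential is invariant under Chan-Paton rotations, so
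\be
\langle e^{-\Phi}[\Pi_0,e^\Phi],\eta A\rangle=0 .
\ee
The first entry is $t(T_+-T_-)+O(t^2)$. By \eqref{light} the second is now $tf_-\,(c_0\eta T_-+O(t))$. Since $\langle T_+,c_0\eta T_-\rangle\neq0$, we find $f_-=0$. We have obtained a solution $\Phi_*$ to all orders in $t$. It is real for real $t$, because conjugation preserves the form \eqref{ansatz} and the solution is unique.

For the leading term of $\eps(t)$ we use the following result of \cite{mm}. Consider a massless field $\Phi_1=\xi ce^{-\phi}(\mathbb V^++\mathbb V^-)$, where $\mathbb V^\pm$ are chiral and antichiral primaries of an $N=2$ algebra with weight $1/2$ and charge $\pm1$. Define $\mathbb H^\pm$ and $\mathbb H_0$ by
\be
\mathbb V^\pm(z)\mathbb V^\pm(-z)=\mathbb H^\pm+\cdots,\qquad
\mathbb V^-(z)\mathbb V^+(-z)-\mathbb V^+(z)\mathbb V^-(-z)=\frac{\mathbb H_0}{2z}+\cdots .
\ee
Then $P[\eta\Phi_1,Q\Phi_1]=0$. After the massive fields are integrated out, the quartic term of $g^2V$ is $\|\mathbb H^+\|^2+\frac14\|\mathbb H_0\|^2$, where the norm is the disc two point function. See eq.~(4.3) of \cite{mm}, and Section 3.3 of \cite{mv} for the sign. This term depends on the second order field $\Phi_2$ only through $\eta Q\Phi_2$, so it is the same in our gauge.

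At $\eps=0$ we have $\mathbb V^\pm=t\Sigma_\pm$. The Chan-Paton factors give $\mathbb H^\pm=0$. The unit two point function gives $\mathbb H_0=t^2(\Pi_4/Z_4-\Pi_0/Z_0)$. Thus, after eliminating $n_p$,
\be
\label{quartic}
g^2V=-\frac\eps2t^2+\lambda t^4+O(\eps t^4,t^6),\qquad \lambda=\frac14\left(\frac1{Z_0}+\frac1{Z_4}\right).
\ee
The solution is stationary in $t$, so $\eps=4\lambda t^2+O(t^4)$. This can be inverted to express $t$ as a series in $\eps^{1/2}$. The energy begins with
\be
\label{leading}
V(\Phi_*)=-\frac{\eps^2}{4g^2}\frac{Z_0Z_4}{Z_0+Z_4}+O(\eps^3).
\ee
From now on $A$ denotes its value on $\Phi_*$. It lies in the small Hilbert space at picture zero.

\section{Analysis of the tachyon potential}

\subsection{The supersymmetry of the condensate}

The left moving supersymmetry currents are $q_u=e^{-\phi/2}\Theta_u$, where $\Theta_u$ is a spin field. Under $SO(1,5)$ and the two internal rotations the index $u$ decomposes as
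\be
{\bf 16}=({\bf 4};++)\oplus({\bf 4};--)\oplus(\bar{\bf 4};+-)\oplus(\bar{\bf 4};-+).
\ee
Fix $u=(a;--)$, where $a$ is a weight of the ${\bf 4}$. We attach an odd parameter to each spinor, so that $q=q_u$ is Grassmann even.

We label the right moving currents so that $\tilde q=q$ on the D0 boundary. Near the tachyon,
\be
\label{ope}
q(z)\,T_+(0)\sim z^{-(1+\nu+\nu')/2}=z^{-1+\eps/2}.
\ee
This monodromy fixes the gluing condition on the D4 boundary. On brane $p$ we have
\be
\tilde q=r_p\,q,\qquad r_0=1,\qquad r_4=e^{-i\pi\eps}.
\ee
The opposite orientation convention reverses the phase, which will not matter. For $\eps\neq0$ no combination of $q$ and $\tilde q$ is conserved on both branes.

For a constant $w$, consider the closed one-form
\be
j=w\,q\,dz-\tilde q\,d\bar z .
\ee
Let $\mathcal S$ be the integral of $j$ along the string, from the left endpoint to the right. It is a derivation of the star product, because the integrals over two glued half strings cancel. Since $[Q,j]=d(w\,cq-\tilde c\tilde q)$, it commutes with $Q$ up to endpoint terms:
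\be
[Q,\mathcal S]=-\ad_\Gamma,\qquad \Gamma=\sum_p(w-r_p)\,cq\,\Pi_p .
\ee
Here $\Gamma$ is the identity string field with the BRST closed, weight zero primary $cq$ at the boundary. It occurs at most once in any diagram and does not collide with other boundary operators. Its light part is the Fock state with the same vertex operator.

The supersymmetry variation of the solution is
\be
\zeta=\mathcal SA+\Gamma .
\ee
Acting with $\mathcal S$ on $QA+A^2=0$ gives $Q\mathcal SA=-[A,\mathcal SA+\Gamma]$, and so $Q_A\zeta=0$. The supersymmetry is unbroken if $\zeta$ is pure gauge. We now show that this is so for one value of $w$.

Define
\be
\label{reduce}
\Lambda=(1+h\,\ad_A)^{-1}h\zeta,\qquad \zeta'=\zeta-Q_A\Lambda .
\ee
Since $\Lambda$ is in the image of $h$, we have $hQ_A\Lambda=\Lambda+h[A,\Lambda]=h\zeta$. Thus $h\zeta'=0$, and by \eqref{light} $\zeta'$ is determined by $P\zeta'$.

The light Ramond states of ghost number one and picture $-1/2$ are $ce^{-\phi/2}$ times a matter ground state. They consist of a ${\bf 16}$ of gaugini on each brane, and a $\bar{\bf 4}$ of hyperini in each twisted sector. Because $A$ is invariant, $\zeta'$ has the quantum numbers of $u$. The weight $a$ excludes the hyperini, and $\rho$ distinguishes $(a;--)$ from $(a;++)$. Only two states remain:
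\be
P\zeta'=x_0\,cq\,\Pi_0+x_4\,cq\,\Pi_4,\qquad x_p=w-r_p+O(t).
\ee
The coefficients $x_p$ are affine functions of $w$. Hence there is a unique series $w=1+O(t)$ for which $x_0=0$. We make this choice.

The light part of the equation $Q_A\zeta'=0$ now reads
\be
\label{yuk}
t\,x_4\Big(P[QT,\,cq\,\Pi_4]_{\eps=0}+O(t)\Big)=0 .
\ee
The first term in the bracket is the Yukawa coupling of the tachyon, a gaugino and a hyperino. We show in Appendix A that it is nonzero. Therefore $x_4=0$ to all orders, and $\zeta'=0$. We conclude that
\be
\label{susy}
\mathcal SA+\Gamma=Q_A\Lambda .
\ee
The same argument applies to each $u$ in $({\bf 4};--)$, and with $T_+$ and $T_-$ exchanged to each $u$ in $({\bf 4};++)$. The condensate thus preserves eight supersymmetries.

\subsection{The calculation of the mass defect}

For a closed string operator $W$ of ghost number two and total picture $-2$, let $\langle W\rangle_p$ be the disc correlator $\langle W(0)c(1)\rangle$ on brane $p$. Define
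\be
\mathcal B(W)=\sum_p\langle W\rangle_p-2\pi i\,\Tr_W(A).
\ee
This is the combination which Ellwood conjectured to be the disc amplitude of the new background \cite{ellwood}. For us it is only a definition.

Let $O^m=ce^{-\phi}\psi^m$. By $SO(1,5)$ invariance there is a number $Z_*$ such that
\be
\label{zstar}
\mathcal B(O^m\tilde O^l)=Z_*\,\langle O^m\tilde O^l\rangle_0,\qquad Z_*=Z_0+Z_4+O(t).
\ee
It measures the coupling of the condensate to the graviton. We will determine it from \eqref{susy}.

Let $G$ be a zero momentum gravitino operator of total picture $-3/2$. Its variation $\delta G$ is the integral $\frac1{2\pi i}\oint j$ taken around it. Since $G$ is BRST closed and $\Tr_G$ is cyclic, \eqref{susy} gives
\be
\label{ward0}
\Tr_G(\mathcal SA)+\Tr_G(\Gamma)=0 .
\ee
When the string is folded to form the trace, the contour of $\mathcal S$ closes around the midpoint. We choose the orientation so that it runs clockwise. The first term is then $-2\pi i\,\Tr_{\delta G}(A)$.

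The second term is $\sum_p(w-r_p)\langle G(0)\,cq(1)\rangle_p$. By rotation invariance, $\langle G(0)q(z)c(1)\rangle_p$ is proportional to $1/z$ on the boundary. Moving the contour of $j$ from $G$ to the boundary therefore gives
\be
\label{disc}
\langle\delta G\rangle_p=(w-r_p)\langle G(0)\,cq(1)\rangle_p .
\ee
So \eqref{ward0} takes the simple form
\be
\label{ward}
\mathcal B(\delta G)=0 .
\ee

Choose $u'=(a';++)$ with $a'\neq a$. Then $q(z)q_{u'}(0)\sim z^{-1}e^{-\phi}\,k\cdot\psi$ for a nonzero vector $k^m$. Choose $\bar k$ with $k\cdot\bar k=1$, and take
\be
G_1=(cq_{u'})\,(\bar k\cdot\tilde O),\qquad G_2=(\bar k\cdot O)\,(\tilde c\tilde q_{u'}).
\ee
Separating the actions of $q$ and $\tilde q$, we have
\be
\delta G_1=wK_1+R_1,\qquad \delta G_2=wR_2+K_2 .
\ee
Here $K_1\propto(k\cdot O)(\bar k\cdot\tilde O)$ and $K_2\propto(\bar k\cdot O)(k\cdot\tilde O)$ are gravitons. The operators $R_1$ and $R_2$ are constant R-R potentials, in pictures $(-\frac12,-\frac32)$ and $(-\frac32,-\frac12)$.

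Let $\kappa_I=\langle K_I\rangle_0$ for $I=1,2$. These numbers are nonzero because $k\cdot\bar k=1$. The two branes have the same gluing conditions in the directions $m=0,\dots,5$, so $\langle K_I\rangle_p=Z_p\kappa_I$. By \eqref{zstar}, $\mathcal B(K_I)=Z_*\kappa_I$.

For the R-R operators, note that \eqref{disc} holds for any $w$. Setting $w=r_p$ in it gives
\be
\langle R_1\rangle_p=-r_pZ_p\kappa_1,\qquad \langle R_2\rangle_p=-r_p^{-1}Z_p\kappa_2 .
\ee
In Appendix A we show that $\Tr_{R_I}(A)=0$, which is the conservation of R-R charge. The two identities \eqref{ward} then become
\be
wZ_*=Z_0+Z_4e^{-i\pi\eps},\qquad Z_*=w\,(Z_0+Z_4e^{i\pi\eps}).
\ee
Eliminating $w$ and using $Z_*=Z_0+Z_4+O(t)$ to choose the root, we find
\be
\label{zresult}
Z_*=\sqrt{Z_0^2+Z_4^2+2Z_0Z_4\cos\pi\eps}.
\ee
The parameter $w$ is the phase of the total central charge.

It remains to relate $Z_*$ to the potential. We do this in Appendix B, with the result
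\be
\label{energy}
V(\Phi_*)=\frac{C}{2\pi^2g^2}\,(Z_*-Z_0-Z_4),\qquad |C|=1 .
\ee
The constant $C$ collects the signs from operator orderings and does not depend on the background. By \eqref{zresult},
\be
Z_*-Z_0-Z_4=-\frac{\pi^2\eps^2}{2}\frac{Z_0Z_4}{Z_0+Z_4}+O(\eps^4).
\ee
Comparison with \eqref{leading} gives $C=1$. This establishes \eqref{main}.

Only the phase of $C$ was left to be fixed. The magnitude of \eqref{leading}, its dependence on $Z_4$ and its independence of $\Delta$ thus provide a check of the derivation against the Feynman diagram calculation of \cite{mm}.

\subsection{Comparison with level truncation}

The argument of the square root in \eqref{main} is $(M_0+M_4e^{i\pi\eps})(M_0+M_4e^{-i\pi\eps})$. It vanishes only when ${\rm Re}\,\eps$ is an odd integer. The perturbation series for the energy therefore converges for $|\eps|<1$, and its sum is $M-M_0-M_4$ with $M$ given by \eqref{bps}. The first two terms are
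\be
V(\Phi_*)=-\frac{M_0M_4}{M_0+M_4}\left[\frac{(\pi\eps)^2}{2}-\left(1-\frac{3M_0M_4}{(M_0+M_4)^2}\right)\frac{(\pi\eps)^4}{24}+\cdots\right].
\ee
Let us set $v=1$ and evaluate the sum in the three limits of \cite{david}.

\medskip\noindent
{\bf Case 1.} $|b|,|b'|\ll1$.\\
Here $\pi\eps\simeq-(b+b')$ and $Z_4\simeq1$, so
\be
V(\Phi_*)\simeq-\frac1{2\pi^2g^2}\left(\frac{b+b'}2\right)^2 .
\ee
This is the order obtained in \cite{mv}. Level zero gives 70\% of it. We note that the twist correlators in \cite{david} are those of an infinite D4-brane. For $v\to\infty$ the mass defect is twice as large, and the fraction is 35\%.

\medskip\noindent
{\bf Case 2.} $b,b'\to-\infty$.\\
Here $\eps\to1$ and $Z_4\to\infty$, and all orders contribute. We find
\be
V(\Phi_*)\to-2M_0 .
\ee
This is the energy released by the annihilation of a D0-brane with an anti-D0-brane. Level zero gives 62\% of it.

\medskip\noindent
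{\bf Case 3.} $b\to\infty$, $b'\to-\infty$.\\
Here $\pi\eps\simeq1/b+1/b'$ and $Z_4\to\infty$, so
\be
V(\Phi_*)\simeq-\frac1{4\pi^2g^2}\left(\frac1b+\frac1{b'}\right)^2 .
\ee
Level zero gives 25\% of it, and \cite{david} asked whether the higher levels supply the rest. They do so by lowering the quartic coupling from $1$ to $\lambda=1/4$.

\subsection{The D0/D6 and D0/D8 systems}

These systems have BPS bound states in a suitable B-field \cite{witten}. Let the larger brane wrap $d=3$ or $4$ two-tori, with twists $\nu_1,\dots,\nu_d$. Put $\eps=1-\sum\nu_i$, and vary it by rescaling the twists at a fixed ratio of masses. The symmetries are now $SO(1,9-2d)$ and the rotations $\rho_i$ by $\pi$ in each plane. We also use the reflection of $x^1$ in the Neveu-Schwarz sector, which is needed for \eqref{zstar} when $d=4$.

The derivation depended on $d$ in three places.
\begin{enumerate}
\item The only light twisted Neveu-Schwarz states are $T_\pm$. At $\eps=0$ the next states have $L_0=1-\nu_i-\nu_l$, with $i\neq l$, or $L_0=\nu_i$ or $1-\nu_i$. These are all positive. So \eqref{list} is unchanged.
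\item For $u=(a;-\cdots-)$ the exponent in \eqref{ope} is again $-1+\eps/2$. There is again a spinor $u'=(a';+\cdots+)$ with $k\neq0$.
\item No twisted Ramond ground state has the quantum numbers of $u$. Those which couple to $q_u$ through $T_+$ have the opposite eigenvalues of $\rho_i$. Those of the other orientation have the opposite chirality to $a$.
\end{enumerate}
The remaining steps are the same. Thus \eqref{main} holds for these systems, with $M_4$ replaced by the mass of the larger brane.

\section{Excitations around the tachyon condensate}

In \cite{david} the decoupling of the $(0,4)$ strings was argued from the ADHM construction. For the fermionic zero modes we can now derive it in string field theory.

Before condensation there are $16+16+8=40$ Ramond ground states. By \eqref{reduce} and \eqref{light}, each cohomology class of $Q_A$ at ghost number one has a representative determined by a combination of these states. Distinct combinations give distinct classes, because there are no light Ramond states of ghost number zero.

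The hyperini are in the $\bar{\bf 4}$ and have $\rho\rho'=-1$, whereas the gaugini in the $\bar{\bf 4}$ have $\rho\rho'=1$. The two twisted sectors have opposite eigenvalues of $\rho$. Each hyperino $\Psi$ is therefore the only light state with its quantum numbers. A class with light part $x\Psi$ must satisfy
\be
t\,x\,\big(P[QT,\Psi]_{\eps=0}+O(t)\big)=0 .
\ee
The coefficient is the Yukawa coupling of Appendix A, so $x=0$. All eight $(0,4)$ zero modes are lifted.

For each of the eight spinors in the ${\bf 4}$, the argument of \eqref{yuk} shows that the two gaugini give at most one class. This class exists, since $\zeta$ has $x_0\neq0$ for any other value of $w$. For each of the eight spinors in the $\bar{\bf 4}$, the gluing phase at $\eps=0$ is $r_4=-e^{\pm i\pi\Delta}\neq1$. Two different values of $w$ then give two independent classes.

The condensate thus has exactly $8+16=24$ fermionic zero modes. They are the Goldstone fermions of the $32-8$ broken supersymmetries.

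\section{Conclusions}

We have shown that the energy of the D0/D4 tachyon condensate in Berkovits' theory equals the BPS mass defect to all orders in $\eps$. The series sums to the mass defect for every B-field and every volume. The condensate preserves eight supersymmetries and the R-R charges of the original branes, and its only fermionic zero modes are Goldstone fermions. Beyond quartic order, no Feynman diagram had to be evaluated.

It remains open whether the series for the string field converges, or can be continued to $\eps=1$. For an infinite D4-brane our formula has the limit $-2M_0\sin^2(\pi\eps/2)$. A direct construction in that case would have to deal with the continuous spectrum. It would also be interesting to treat several branes of each kind, where the light fields obey the deformed ADHM equations.

\appendix

\section{The Ramond operators}

\subsection{The Yukawa coupling}

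Set $\eps=0$ and consider the hyperino of the $(4,0)$ sector,
\be
\Psi=ce^{-\phi/2}\,\Theta_{-a}\,\sigma_{-\nu}\sigma_{-\nu'}\,e^{i(\frac12-\nu)H+i(\frac12-\nu')H'} .
\ee
Here $\Theta_{-a}$ is the six dimensional spin field of weight $-a$. In $\langle\Psi,[\eta T,cq\,\Pi_4]\rangle$ only $T_+$ contributes, and the Chan-Paton factors allow only one ordering. The result is a product of a $c$ ghost three point function, two point functions of the bosonic twist fields, and a correlator of free field exponentials. The $\phi$ charges add up to $-2$ and all other charges add up to zero. Hence it does not vanish.

Let $\Psi'$ be obtained from $\Psi$ by replacing $ce^{-\phi/2}$ with $c\del c\,\del\xi\,e^{-5\phi/2}$. This is the result of inverse picture changing. It is light and BRST closed, and with a suitable normalization $Q\xi_0\Psi'=\Psi$; see \cite{bz} for picture changing at zero momentum. Moving $Q$ in the large Hilbert space, we get
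\be
\langle\xi_0\Psi',[QT,cq\,\Pi_4]\rangle=\pm\langle\Psi,[T,cq\,\Pi_4]\rangle .
\ee
The right hand side is the correlator just computed. Therefore $P[QT,cq\,\Pi_4]\neq0$. Exchanging the roles of the two fermions gives $P[QT,\Psi]\neq0$.

\subsection{The Ramond-Ramond charge}

Each $R_I$ has a chiral factor $ce^{-3\phi/2}\Theta$ at zero momentum. We claim that
\be
\label{closed}
Q\,(\xi ce^{-3\phi/2}\Theta)=0 .
\ee
The bosonic part of the BRST current gives zero, because $\xi e^{-3\phi/2}\Theta$ is a primary of weight one. For the term $\eta e^\phi G_{\rm matter}$, the three factors behave as $z^{-1}$, $z^{3/2}$ and $z^{-1/2}$. The more singular term of the supercurrent is absent at zero momentum. For the term $\eta\del\eta\,e^{2\phi}b$ the factors behave as $z^{-2}$, $z^3$ and $z^{-1}$. Neither product has a pole, which proves \eqref{closed}.

We evaluate the trace in the large Hilbert space, attaching $\xi$ to this chiral factor. The operator $\xi R_I$ obeys the conditions of Section 3.1 and is BRST closed. Cyclicity gives
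\be
\Tr_{\xi R_I}(e^{-\Phi}Qe^\Phi)=\Tr_{\xi R_I}(Q\Phi)=0 .
\ee

\section{Details on the calculation of the energy}

We follow the strategy of \cite{bi}, which is to rescale one flat direction. We use a Dirichlet direction and a chiral form of the generator, which needs no regularization at the midpoint.

\subsection{The scaling operator}

Let $y(z)$ be the chiral part of $X^1$ on the doubled surface, normalized by $\del y(z)\del y(z')\sim-(z-z')^{-2}$. We define it by integrating $\del y$ from a reference point $z_*$. All our states contain only oscillators of this field, so its correlators are single valued. A tilde will denote the value at the image point, $\tilde y=y(\bar z)$. Define
\be
D=\frac1{2\pi i}\int\omega,\qquad \omega=\tilde y\,dy-y\,d\tilde y ,
\ee
where the integral runs along the string from $z=1$ to $z=-1$.

No normal ordering is needed in the interior, so $\omega$ is a one-form independent of coordinates. Near the boundary its singular part is $-(dz+d\bar z)/(z-\bar z)$. This is integrable along the string, which meets the boundary at right angles.

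On the doubled surface, $D=\frac1{2\pi i}\oint y(\bar z)\del y(z)\,dz$. Changing $z_*$ changes $D$ by a multiple of $\oint dy$. This integral vanishes, except for its contraction with $y(z_*)$, which gives $\frac1{2\pi i}\oint dz/(z-z_*)$. So $D$ increases by one when $z_*$ is moved inside the contour. We define $D$ with $z_*$ outside.

Now consider an $n$ string vertex, and use the same $z_*$ for all the strings. The half string integrals cancel in pairs. Since $z_*$ lies inside exactly one of the $n$ contours, we obtain
\be
\label{anomaly}
\sum_{i=1}^n\Tr(X_1\cdots DX_i\cdots X_n)=-\Tr(X_1\cdots X_n).
\ee
As a check, in oscillators $D=\sum_{l\neq0}\alpha_l\alpha_l/l-\frac12$. The sum is BPZ odd, which gives \eqref{anomaly} for $n=2$.

Clearly $D$ commutes with $\eta$. To find its commutator with $Q$, let $O=-iO^1$ and
\be
U=Q(\xi O)=c\del y+i\gamma\psi^1 .
\ee
Then $[Q,y]=U$, up to a term at $z_*$ which multiplies $\oint dy$ and drops out. A short calculation gives
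\be
[Q,\omega]=2(\tilde U\,dy-U\,d\tilde y)+d(\tilde yU-y\tilde U).
\ee
The two half strings contribute left and right multiplication by the same string field. Thus $[Q,D]=\ad_\chi$, where
\be
\chi=\frac1{2\pi i}\lim_{\delta\to0}\left[2\int_{z_\delta}^{\rm mid}(\tilde U\,dy-U\,d\tilde y)-(\tilde yU-y\tilde U)(z_\delta)\right].
\ee
The integral runs over a half string, starting a distance $\delta$ from the boundary. In a coordinate where the half string is the imaginary axis, the two terms in the bracket diverge as $ic(0)/\delta$ and $-ic(0)/\delta$. The limit is therefore finite.

We have
\be
Q(\tilde U\,dy-U\,d\tilde y)=d(U\tilde U),\qquad Q(\tilde yU-y\tilde U)=-2U\tilde U .
\ee
The contributions at $z_\delta$ cancel, leaving
\be
\label{qchi}
Q\chi=\frac1{\pi i}\,U\tilde U({\rm mid}),\qquad \eta\chi=0 .
\ee

\subsection{The energy}

Vary \eqref{action} by $\delta\Phi=D\Phi$. Each term of the potential is a trace containing $Q$ once. By \eqref{anomaly}, the variation is $-V$ plus the potential with $Q$ replaced by $\ad_\chi$. On the solution the variation vanishes, so
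\be
g^2V(\Phi_*)=\int_0^1ds\,\langle\eta\Phi,\,e^{-s\Phi}\chi e^{s\Phi}-\chi\rangle=\Tr(\hat A\chi),\qquad \hat A=(\eta e^\Phi)e^{-\Phi}.
\ee
We have used $\eta\chi=0$ to drop the second term, and $\hat A=\int_0^1ds\,e^{s\Phi}\eta\Phi\,e^{-s\Phi}$ in the first.

The field equation gives $Q\hat A=-e^\Phi(\eta A)e^{-\Phi}=0$. In the large Hilbert space $Q$ has no cohomology. Explicitly, the zero mode $\mathcal R$ of $-c\xi\del\xi e^{-2\phi}$ satisfies $\{Q,\mathcal R\}=1$, so that
\be
\hat A=Q\Xi,\qquad \Xi=h\hat A+\mathcal RP\hat A .
\ee
The field $\Xi$ belongs to the class described in Section 3.1. Integrating by parts and using \eqref{qchi}, we find
\be
g^2V(\Phi_*)=-\frac1{\pi i}\Tr_{U\tilde U}(\Xi).
\ee

We now move the pictures, as is done for the different forms of the observable in \cite{erler}. Up to fixed signs,
\be
\begin{aligned}
\Tr_{U\tilde U}(\Xi)&=\Tr_{\xi O\tilde U}(\hat A)=\Tr_{\xi O\tilde U}(\eta\Phi)=\Tr_{O\tilde U}(\Phi)\\
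&=\Tr_{O\tilde\xi\tilde O}(Q\Phi)=\Tr_{O\tilde\xi\tilde O}(A).
\end{aligned}
\ee
The first and fourth equalities integrate $Q$ by parts. The third integrates $\eta$ by parts, and the other two use cyclicity. Each inserted operator is annihilated by $L_n,b_n,\tilde L_n,\tilde b_n$ for $n\geq0$.

The last expression is the small Hilbert space trace $\Tr_{O\tilde O}(A)$. By \eqref{zstar},
\be
-2\pi i\,\Tr_{O\tilde O}(A)=(Z_*-Z_0-Z_4)\,\langle O\tilde O\rangle_0 .
\ee
To evaluate the disc correlator, map it to the upper half plane with the closed string at $i$ and $c$ at the origin. The $c$ ghosts give a factor of modulus $2$, the fields $e^{-\phi}\psi^1$ give $1/4$, and the transformation of the boundary $c$ gives $2$. Thus $|\langle O\tilde O\rangle_0|=1$. Combining these results gives \eqref{energy}.

\end{document}
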